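# A Short Completeness Proof for the Modal Logic of Stepwise Removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the calculus of van Benthem, Mierzewski and Zaffora Blando for the modal logic of stepwise removal is strongly complete. In a named model, a removal is a disjunction of public announcements, and the calculus lets us use this fact as one more reduction axiom. The Truth Lemma can then be proved for a single Henkin model, with no derived models, no update sequences and no complexity measure. We also show that the normality principles for the dynamic modalities are redundant, whereas the Truth Axiom is not.

## 1 Removal and reduction

A dynamic modality moves evaluation from one model to another, so one may expect its completeness proof to build many models. Reduction axioms, where they exist, save this work by translating the modality away. Our aim is to show that the same saving is possible for a logic that has no such translation.

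**The logic of stepwise removal.** The logic MLSR of van Benthem, Mierzewski and Zaffora Blando [2020] has formulas $\langle-\alpha\rangle\psi$, saying that $\psi$ becomes true once a suitable $\alpha$-point, other than the current one, is deleted. Their central result, Theorem 4.1, is the strong completeness of a Hilbert calculus for this modality together with nominals and public announcements. We reprove that result for the same language and the same calculus.

**The existing proof.** Their argument saturates a named maximal consistent set under four pasting and mixing conditions. It then builds an upper Henkin model, and a derived Henkin model for every finite sequence of announcements. The reduction axioms are generalized to such sequences. The Truth Lemma is proved for all derived models together, and along the way these must be identified with the submodels that the semantics produces. Van Benthem, Li, Shi and Yin [2023] adapt the technique to link deletion and relate their system to point deletion. We know of no other completeness proof for the calculus considered here.

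**Quantifying over announcements.** The closest precedent for our approach concerns a different system, arbitrary public announcement logic. Balbiani and van Ditmarsch [2014] removed announcement sequences from its Truth Lemma by applying the reduction axioms inside the induction. We take this idea from them. Their induction has thirteen cases and runs along a specially designed order, which combines quantifier depth with a weighted formula size. We will not need such an order.

**Removal as a disjunction.** If every point has a name, then
$$\langle!\theta\rangle\langle-\alpha\rangle\psi\quad\text{is equivalent to}\quad\bigvee_{\mathsf k\in\mathsf{NOM}}\langle!\theta\rangle\big(\mathsf E(\mathsf k\wedge\alpha)\wedge\langle!\neg\mathsf k\rangle\psi\big).$$
The static diamonds expand in a similar way. A single witnessing condition makes all these expansions hold for membership in the points of the Henkin model, as well as for truth. Membership and truth then obey the same reduction laws, and we can show that they coincide without inspecting any updated model.

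The static part of the construction is standard. We use witness axioms in the manner of Henkin [1949] and Hasenjaeger [1953], and the named models of hybrid logic [Blackburn et al., 2001, §7.3]. We assume only elementary reasoning in K and S5 and the usual properties of maximal consistent sets.

**Outline of the paper.** §2 presents the calculus and puts its witnessing rules into one format. §3 proves completeness. §4 uses the proof to discard some of the axioms, and answers a question left open about the Truth Axiom.

## 2 Axiomatization

Fix a countable set $\mathsf{PROP}$ of proposition letters and a countably infinite set $\mathsf{NOM}$ of nominals. An *atom* is a proposition letter, a nominal or $\top$.

**Definition 2.1.** With $a$ ranging over atoms, the formulas are
$$\varphi::=a\mid\neg\varphi\mid(\varphi\vee\varphi)\mid\Diamond\varphi\mid\mathsf E\varphi\mid\langle!\varphi\rangle\varphi\mid\langle-\varphi\rangle\varphi .$$
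The other Boolean connectives and the duals $\Box,\mathsf U,[!\theta],[-\alpha]$ are abbreviations. We call $\neg,\vee,\Diamond,\mathsf E$ the *static* connectives, and let $\nabla$ range over $\{\Diamond,\mathsf E\}$.

A *model* is a Kripke model $\mathcal M=(W,R,V)$ in which each nominal holds at no more than one point. It is *named* if every point satisfies a nominal. The modality $\Diamond$ ranges over $R$-successors and $\mathsf E$ over all points. Write $\mathcal M|\theta$ for the submodel on the points satisfying $\theta$, and $\mathcal M-\{v\}$ for the submodel on $W\setminus\{v\}$. Then:

- $\mathcal M,w\models\langle!\theta\rangle\psi$ iff $\mathcal M,w\models\theta$ and $\mathcal M|\theta,w\models\psi$;
- $\mathcal M,w\models\langle-\alpha\rangle\psi$ iff, for some $v\neq w$, both $\mathcal M,v\models\alpha$ and $\mathcal M-\{v\},w\models\psi$.

The following is the system in Figure 1 of van Benthem et al. [2020].

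**Definition 2.2.** The calculus MLSR consists of:

- all tautologies, Modus Ponens, and replacement of provable equivalents in any position (RE);
- the K axiom and necessitation for $\Box$, $\mathsf U$, $[!\theta]$ and $[-\alpha]$;
- the S5 axioms for $\mathsf U$, and $\mathsf U\varphi\to\Box\varphi$;
- the *reduction axioms*
$$\begin{aligned}
\langle!\theta\rangle a&\leftrightarrow(\theta\wedge a), &\qquad \langle!\theta\rangle(\varphi\vee\psi)&\leftrightarrow(\langle!\theta\rangle\varphi\vee\langle!\theta\rangle\psi),\\
\langle!\theta\rangle\neg\psi&\leftrightarrow(\theta\wedge\neg\langle!\theta\rangle\psi), & \langle!\theta\rangle\nabla\psi&\leftrightarrow(\theta\wedge\nabla\langle!\theta\rangle\psi);
\end{aligned}$$
- the *Composition Axiom* $\langle!\theta\rangle\langle!\alpha\rangle\psi\leftrightarrow\langle!(\theta\wedge[!\theta]\alpha)\rangle\psi$;
- the *Truth Axiom* $\langle!\top\rangle\psi\leftrightarrow\psi$;
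- the axiom (H), $\mathsf E(\mathsf n\wedge\varphi)\to\mathsf U(\mathsf n\to\varphi)$;
- the *Mix Axiom* $(\mathsf E(\mathsf k\wedge\alpha)\wedge\langle!\neg\mathsf k\rangle\psi)\to\langle-\alpha\rangle\psi$;
- three rules, in each of which the nominal $\mathsf k$ must not occur in the conclusion:

$$\frac{\mathsf k\to\sigma}{\sigma}\ (\text{Name})\qquad\qquad
\frac{\big(\mathsf E(\mathsf n\wedge\nabla\mathsf k)\wedge\mathsf E(\mathsf k\wedge\varphi)\big)\to\sigma}{\mathsf E(\mathsf n\wedge\nabla\varphi)\to\sigma}\ (\text{Paste})$$

$$\frac{\mathsf E\big(\mathsf n\wedge\langle!\theta\rangle(\mathsf E(\mathsf k\wedge\alpha)\wedge\langle!\neg\mathsf k\rangle\psi)\big)\to\sigma}{\mathsf E\big(\mathsf n\wedge\langle!\theta\rangle\langle-\alpha\rangle\psi\big)\to\sigma}\ (\text{Mix Rule}).$$

The side condition includes $\mathsf k\neq\mathsf n$, which the original leaves implicit and which soundness requires.

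We write $\Sigma\vdash\varphi$ if $\vdash\sigma\to\varphi$ for some finite conjunction $\sigma$ of members of $\Sigma$. A set $\Sigma$ is *consistent* if $\Sigma\nvdash\bot$, and an *MCS* is a maximal consistent set. We write $\Sigma\models\varphi$ if every pointed model of $\Sigma$ satisfies $\varphi$.

We will use three static theorems. The first belongs to S5. The second follows from (H) by K, and the third follows from (H) by T.
$$\vdash\mathsf E(\varphi\wedge\mathsf E\psi)\leftrightarrow(\mathsf E\varphi\wedge\mathsf E\psi)\tag{1}$$
$$\vdash\mathsf{En}\to\big(\mathsf E(\mathsf n\wedge\varphi)\leftrightarrow\mathsf U(\mathsf n\to\varphi)\big)\tag{2}$$
$$\vdash\mathsf n\to\big(\mathsf E(\mathsf n\wedge\varphi)\leftrightarrow\varphi\big)\tag{3}$$

The next definition lets us treat pasting and mixing together.

**Definition 2.3 (Instances).** A formula $\chi$ is *existential* if it has the form $\nabla\varphi$ or $\langle!\theta\rangle\langle-\alpha\rangle\psi$. Its *instance* $\chi^{\mathsf k}$ at a nominal $\mathsf k$ is given by
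$$(\nabla\varphi)^{\mathsf k}=\nabla\mathsf k\wedge\mathsf E(\mathsf k\wedge\varphi),\qquad
(\langle!\theta\rangle\langle-\alpha\rangle\psi)^{\mathsf k}=\langle!\theta\rangle\big(\mathsf E(\mathsf k\wedge\alpha)\wedge\langle!\neg\mathsf k\rangle\psi\big).$$

The truth condition for $\chi$ at $w$ asks for a point $v$, which we call a *witness*. For $\mathsf E\varphi$ this is a $\varphi$-point, and for $\Diamond\varphi$ it is a $\varphi$-successor of $w$. For $\langle!\theta\rangle\langle-\alpha\rangle\psi$, the requirement is that $v$ and $w$ be distinct points of $\mathcal M|\theta$, with $\mathcal M|\theta,v\models\alpha$ and $(\mathcal M|\theta)-\{v\},w\models\psi$.

**Fact 2.4.** *The instance $\chi^{\mathsf k}$ holds at $w$ iff $\mathsf k$ names a witness for $\chi$ at $w$. Hence, in a named model, $\chi$ holds at $w$ iff one of its instances does.*

*Proof.* This is immediate from the truth clauses, since announcing $\neg\mathsf k$ deletes exactly the point named $\mathsf k$, and can be done exactly at the other points. ∎

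**Fact 2.5 (Soundness).** *Every theorem of MLSR is valid.*

*Proof.* Submodels of models are models, so RE and necessitation preserve validity, as does Modus Ponens. The Mix Axiom is valid by Fact 2.4 with $\theta=\top$. Composition is valid because $\theta\wedge[!\theta]\alpha$ defines in $\mathcal M$ the domain of $(\mathcal M|\theta)|\alpha$. The other axioms are read off the truth clauses.

For the last three rules, note that changing $V(\mathsf k)$ affects no formula without $\mathsf k$, in any submodel. If the conclusion of Name fails at $w$, let $\mathsf k$ name $w$, and the premise fails. If the conclusion $\mathsf E(\mathsf n\wedge\chi)\to\sigma$ of Paste or the Mix Rule fails at $w$, let $\mathsf k$ name a witness for $\chi$ at the point named $\mathsf n$. By Fact 2.4, the premise then fails at $w$. ∎

The calculus has matching introduction and elimination principles.

**Fact 2.6.** *Let $\chi$ be existential.*

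(a) $\vdash\chi^{\mathsf k}\to\chi$ *for every nominal $\mathsf k$.*

(b) *If $\vdash\mathsf E(\mathsf n\wedge\chi^{\mathsf k})\to\sigma$ and $\mathsf k$ does not occur in $\mathsf n,\chi,\sigma$, then $\vdash\mathsf E(\mathsf n\wedge\chi)\to\sigma$.*

*Proof.* First let $\chi=\nabla\varphi$. By (H), $\mathsf E(\mathsf k\wedge\varphi)$ implies $\mathsf U(\mathsf k\to\varphi)$, and so also $\Box(\mathsf k\to\varphi)$. By K, it therefore implies $\nabla\mathsf k\to\nabla\varphi$, which gives (a). Part (b) is Paste, with its premise rewritten by (1).

Now let $\chi=\langle!\theta\rangle\langle-\alpha\rangle\psi$. By the Mix Axiom, $\langle-\alpha\rangle\psi$ is provably equivalent to its disjunction with $\mathsf E(\mathsf k\wedge\alpha)\wedge\langle!\neg\mathsf k\rangle\psi$. So RE and the reduction axiom for $\vee$ yield $\vdash\chi\leftrightarrow(\chi\vee\chi^{\mathsf k})$, which gives (a). Part (b) is the Mix Rule. ∎

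## 3 Completeness

**Theorem 3.1.** *For every set of formulas $\Sigma$ and every formula $\varphi$, we have $\Sigma\models\varphi$ iff $\Sigma\vdash\varphi$.*

Given soundness, it is enough to find a model for each consistent set. We first supply the witnesses.

**Lemma 3.2 (Lindenbaum Lemma).** *Let $\Sigma$ be consistent, and suppose that infinitely many nominals do not occur in it. Then $\Sigma$ extends to an MCS $\Gamma$ that contains a nominal and, for each nominal $\mathsf n$ and existential $\chi$, some formula*
$$\mathsf E(\mathsf n\wedge\chi)\to\mathsf E(\mathsf n\wedge\chi^{\mathsf k}).\tag{4}$$

*Proof.* Add a fresh nominal to $\Sigma$. By Name, this preserves consistency. Next, enumerate the pairs $(\mathsf n,\chi)$ and add (4) for each in turn, choosing $\mathsf k$ to occur neither in $\mathsf n,\chi$ nor in the set built so far.

Suppose that such a step turned a consistent set into an inconsistent one. For some conjunction $\sigma$ of formulas already present, we would have
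$$\vdash\sigma\to\mathsf E(\mathsf n\wedge\chi)\qquad\text{and}\qquad\vdash\mathsf E(\mathsf n\wedge\chi^{\mathsf k})\to\neg\sigma.$$
Fact 2.6(b) then gives $\vdash\mathsf E(\mathsf n\wedge\chi)\to\neg\sigma$, and so $\vdash\neg\sigma$, a contradiction. Thus the union of all stages is consistent, and any MCS extending it will do. ∎

**Definition 3.3 (Henkin Model).** Given such a $\Gamma$, define $\mathcal M=(W,R,V)$ as follows:

- $W$ consists of the MCSs that contain a nominal and agree with $\Gamma$ on all formulas of the form $\mathsf E\varphi$;
- $Rwv$ iff $\Diamond\mathsf k\in w$ for some nominal $\mathsf k\in v$;
- $V(a)=\{w\in W\mid a\in w\}$ for proposition letters and nominals $a$.

In particular, $\Gamma\in W$.

**Lemma 3.4 (Existence Lemma).** *The structure $\mathcal M$ is a named model. Moreover, for all $w\in W$:*

(a) *an existential formula belongs to $w$ iff one of its instances does;*

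(b) $\mathsf E(\mathsf n\wedge\varphi)\in w$ *iff some $v\in W$ contains both $\mathsf n$ and $\varphi$.*

*Proof.* Put $\Delta_{\mathsf n}=\{\psi\mid\mathsf E(\mathsf n\wedge\psi)\in\Gamma\}$. By (3), any point of $W$ that contains $\mathsf n$ equals $\Delta_{\mathsf n}$. So each nominal holds at no more than one point, and $\mathcal M$ is a named model.

(a) Write $w=\Delta_{\mathsf n}$. If $\chi\in w$, then (4) puts some $\chi^{\mathsf k}$ in $w$. The converse is Fact 2.6(a).

(b) If $v$ contains $\mathsf n$ and $\varphi$, then $\varphi\in\Delta_{\mathsf n}$, so $\mathsf E(\mathsf n\wedge\varphi)$ belongs to $\Gamma$ and to $w$.

Conversely, let $\mathsf E(\mathsf n\wedge\varphi)\in w$. Then $\varphi\in\Delta_{\mathsf n}$ and $\mathsf{En}\in\Gamma$. By (2), $\Delta_{\mathsf n}=\{\psi\mid\mathsf U(\mathsf n\to\psi)\in\Gamma\}$. Hence $\Delta_{\mathsf n}$ contains $\mathsf n$ and all theorems, and is closed under Modus Ponens. It is an MCS, since
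$$\neg\psi\in\Delta_{\mathsf n}\iff\mathsf U(\mathsf n\to\neg\psi)\in\Gamma\iff\mathsf E(\mathsf n\wedge\psi)\notin\Gamma\iff\psi\notin\Delta_{\mathsf n}.$$
By (1), it agrees with $\Gamma$ on all formulas $\mathsf E\psi$. So we may take $v=\Delta_{\mathsf n}$. ∎

This is the only model we need.

**Lemma 3.5 (Truth Lemma).** *For all formulas $\varphi$ and all $w\in W$, we have $\mathcal M,w\models\varphi$ iff $\varphi\in w$.*

*Proof.* Call $\varphi$ *correct* if this equivalence holds for all $w\in W$. Correctness has three closure properties.

**(i)** *A formula provably equivalent to a correct one is correct.* Provably equivalent formulas lie in the same MCSs and, by soundness, hold at the same points.

**(ii)** *An existential formula is correct if all its instances are.* This follows from Fact 2.4 and Lemma 3.4(a).

**(iii)** *Atoms are correct, and the static connectives preserve correctness.* The atomic and Boolean cases are immediate. By the two parts of Lemma 3.4, $\nabla\varphi\in w$ iff some $v\in W$ contains $\varphi$ and also contains a nominal $\mathsf k$ with $\nabla\mathsf k\in w$. For $\Diamond$, the second condition on $v$ is the definition of $Rwv$. For $\mathsf E$, it always holds: $v$ contains some nominal $\mathsf k$, so $\mathsf{Ek}\in v$, and so $\mathsf{Ek}\in w$. In both cases, $\nabla\varphi$ is correct if $\varphi$ is.

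The rest of the argument uses only (i)–(iii). Call $\psi$ *stable* if
$$\langle!\theta\rangle\psi\text{ is correct for every correct }\theta.$$
We show that stability holds for atoms and is preserved by every connective. Throughout, let $\theta$ be correct.

(a) *Atoms are stable, and the static connectives preserve stability.* Let $\psi$ be an atom, or a static connective applied to stable formulas. The right-hand side of the reduction axiom for $\langle!\theta\rangle\psi$ is built by static connectives from $\theta$, atoms, and formulas $\langle!\theta\rangle\beta$ with $\beta$ stable. It is correct by (iii), so $\langle!\theta\rangle\psi$ is correct by (i).

(b) *If $\alpha$ and $\psi$ are stable, so is $\langle!\alpha\rangle\psi$.* By (a) and (iii), the formula $\theta'=\theta\wedge\neg\langle!\theta\rangle\neg\alpha$ is correct. Since $\psi$ is stable, $\langle!\theta'\rangle\psi$ is correct. By Composition and (i), so is $\langle!\theta\rangle\langle!\alpha\rangle\psi$.

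(c) *If $\alpha$ and $\psi$ are stable, so is $\langle-\alpha\rangle\psi$.* By (a) and (b), the formula $\mathsf E(\mathsf k\wedge\alpha)\wedge\langle!\neg\mathsf k\rangle\psi$ is stable for every $\mathsf k$. So every instance of $\langle!\theta\rangle\langle-\alpha\rangle\psi$ is correct, and (ii) applies.

By structural induction, every formula $\varphi$ is stable. Since $\top$ is correct, so is $\langle!\top\rangle\varphi$. By the Truth Axiom and (i), $\varphi$ is correct. ∎

*Proof of Theorem 3.1.* One direction follows from Fact 2.5. For the other, suppose $\Sigma\nvdash\varphi$, so that $\Sigma\cup\{\neg\varphi\}$ is consistent. Add a countably infinite set of new nominals to the language. The set stays consistent, because the finitely many new nominals in a derivation can be replaced by distinct old ones that do not occur in it. Lemma 3.2 extends the set to an MCS $\Gamma$, and Lemma 3.5 gives $\mathcal M,\Gamma\models\Sigma\cup\{\neg\varphi\}$. Forgetting the new nominals, we obtain $\Sigma\not\models\varphi$. ∎

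**Remark 3.6.** Composition makes the announced formula longer, which is what usually calls for a weighted measure. Stability quantifies over all correct announcements, so their length plays no role. This way of strengthening an induction hypothesis is familiar from the computability predicates of Tait [1967].

**Remark 3.7.** Countability is only a convenience. For a language of uncountable size $\kappa$, add $\kappa$ new nominals and enumerate the pairs in Lemma 3.2 in order type $\kappa$.

## 4 Redundant and independent axioms

The proof makes it easy to see which principles are used.

**Observation 4.1.** *MLSR remains strongly complete without the K axioms and necessitation rules for $[!\theta]$ and $[-\alpha]$.*

*Proof.* The smaller system is sound, and none of the derivations in (1)–(3), Fact 2.6 or §3 uses the omitted principles. ∎

The Truth Axiom was used just once, at the end of the Truth Lemma. Van Benthem et al. [2020, Remark 3.10] leave open whether it follows from the other principles. It does not. As in the independence proofs of Wang and Cao [2013] for public announcement logic, we show this by giving the language a non-standard reading.

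**Proposition 4.2.** *The valid formula $\langle-\bot\rangle\top\to\langle!\top\rangle\langle-\bot\rangle\top$ cannot be derived without the Truth Axiom.*

*Proof.* Let the translation $\varphi\mapsto\varphi^\circ$ fix atoms, commute with the static connectives, and satisfy
$$(\langle!\theta\rangle\psi)^\circ=\langle!\theta^\circ\rangle\psi,\qquad(\langle-\alpha\rangle\psi)^\circ=\langle-\top\rangle\psi.$$
Note that $\psi$ is left untranslated. We show by induction on derivations without the Truth Axiom that the translation of each theorem is valid.

The Mix Axiom becomes the valid formula $(\mathsf E(\mathsf k\wedge\alpha^\circ)\wedge\langle!\neg\mathsf k\rangle\psi)\to\langle-\top\rangle\psi$. Every other axiom becomes an axiom of the same scheme. Applications of Modus Ponens, necessitation for $\Box$ and $\mathsf U$, Name, Paste and the Mix Rule become applications of the same rules, since the translation introduces no nominals.

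The conclusion of a dynamic necessitation from $\varphi$ becomes $[!\theta^\circ]\varphi$ or $[-\top]\varphi$. This is valid because $\varphi$ is, by soundness. For RE with premise $\varphi\leftrightarrow\psi$, both the premise and its translation are valid. The two sides of the translated conclusion differ at most by replacements of $\varphi$ by $\psi$ and of $\varphi^\circ$ by $\psi^\circ$, so they are equivalent.

Finally, the formula in the statement translates to $\langle-\top\rangle\top\to\langle!\top\rangle\langle-\bot\rangle\top$, which fails in every two-point model. ∎

## 5 Conclusion and further directions

Completeness for stepwise removal requires no record of the points already deleted. One witnessing condition turns a removal into a disjunction of announcements, and the Composition Axiom absorbs each of these into the announcement before it. Once the named model is built, all reasoning about model change is contained in steps (a)–(c) of the Truth Lemma.

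**Other graph changes.** Step (c) uses only that a freely chosen change has named instances, which can be expressed by operators with reduction and composition axioms. It would be worth determining which logics of link deletion and link addition can be presented in this form.

**A minimal calculus.** The results of §4 settle the status of the dynamic normality principles and of the Truth Axiom. We have not determined a fully independent presentation of MLSR.

## References

P. Balbiani and H. van Ditmarsch. A simple proof of the completeness of APAL. arXiv:1409.2612, 2014.

J. van Benthem, L. Li, C. Shi, and H. Yin. Hybrid sabotage modal logic. *Journal of Logic and Computation*, 33(6):1216–1242, 2023.

J. van Benthem, K. Mierzewski, and F. Zaffora Blando. The modal logic of stepwise removal. *The Review of Symbolic Logic*, doi:10.1017/S1755020320000258, 2020. Numbering follows the arXiv version of March 2021.

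P. Blackburn, M. de Rijke, and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

G. Hasenjaeger. Eine Bemerkung zu Henkin's Beweis für die Vollständigkeit des Prädikatenkalküls der ersten Stufe. *Journal of Symbolic Logic*, 18(1):42–48, 1953.

L. Henkin. The completeness of the first-order functional calculus. *Journal of Symbolic Logic*, 14(3):159–166, 1949.

W. W. Tait. Intensional interpretations of functionals of finite type I. *Journal of Symbolic Logic*, 32(2):198–212, 1967.

Y. Wang and Q. Cao. On axiomatizations of public announcement logic. *Synthese*, 190(Suppl. 1):103–134, 2013.
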